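# SUM RULE LIMITS ON FERMION MIXING FOR AN ARBITRARY ρ PARAMETER

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Joint limits are derived on the nineteen angles which describe the mixing of the light quarks, charged leptons and neutrinos with heavy weak singlets and doublets. The number of new states and their flavor structure are left free, and so is the ρ parameter, which the same states can shift. Mixing can only reduce the $Z$ width into right-handed electrons and the $W$ couplings in muon decay, so these two measurements bound the weak angle from opposite sides. This gives sum rules in which ρ cancels and every mixing enters with a non-negative coefficient. With ρ arbitrary, all nineteen limits are stronger than those of the most recent complete joint fit, in which ρ was fixed, by factors from 1.1 to 9. For $\rho\ge1$ the factors range from 1.4 to 14. For the τ neutrino the two cases give $(s_L^{\nu_\tau})^2<0.0040$ and $0.0029$ at 90% C.L.

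## 1. Introduction

Many extensions of the Standard Model (SM) contain heavy fermions with conventional electric charges which are singlets or doublets of weak isospin. Left-handed singlets and right-handed doublets are called *exotic*. When the known fermions mix with them, their couplings to the $W$ and $Z$ change. In the formalism of Langacker and London [1] the flavor diagonal effects depend on nineteen angles: two for each charged fermion lighter than the top, and one for each neutrino.

A limit on one angle is *individual* if the others are set to zero, and *joint* if they are free. Only joint limits apply to the whole class of models. Those reviewed and updated by Nardi [2], based on Ref. [3], range from $0.009$ to $0.7$ for the squared sines, with $(s_L^{\nu_\tau})^2<0.033$. They were improved by Nardi, Roulet and Tommasini [4], whose analysis is the most recent joint fit of all nineteen angles that I know of.

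Later analyses use better data but treat smaller sets of states, such as the nine charged singlets [5], selected vector-like multiplets [6], or singlet neutrinos alone [7]. At the other extreme one can fit all the vertex corrections with no restriction on their signs [8]. The $u$, $d$ and $s$ couplings are then fixed only to a few percent or worse.

The fits of Refs. [2–4] also leave out the loops of the heavy fermions. These contribute to ρ [9] by an amount that the nineteen angles do not determine, since it depends on the top mixing and on Yukawa couplings among the heavy states. Higgs triplets can shift ρ as well. For neutrinos it is known that such a shift can compensate the effects of mixing [10].

Here I show that ρ can be eliminated for all nineteen angles at once. Two of the ingredients are familiar. Positivity of the mixings is imposed in the numerical fits, and its consequence for $Z\to b\bar b$ was pointed out in Ref. [4]. Also, ρ cancels in the combination of a leptonic width and asymmetry that measures the parameter $S$ [11]. The new point is that the right-handed electron width gives a *one-sided* determination of the weak angle, on the side needed to exclude cancellations in the other widths and in muon decay. No numerical fit is required.

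In Section 2 I derive the sum rules. In Section 3 I evaluate them and compare the limits with earlier ones.

## 2. Formalism

I make the following assumptions.

* The new fermions are singlets or doublets with conventional charges, too heavy to be produced in $Z$ decays. Only three light neutrino states couple to the $W$ and $Z$.
* Apart from tree level mixing, new physics affects the observables only through ρ, normalized to 1 in the SM. Thus new gauge bosons and vertex loops of heavy states are neglected, as in the flavor diagonal limits of Ref. [2]. The parameters $S$ and $U$ are restored in Section 3.4.
* The mixings are not large, in the sense of Eq. (2.4) below.

SM radiative corrections are included in the reference values. Deviations from them are computed at tree level, so their coefficients are accurate to a few percent. Lepton mixings are kept to first order in the squared sines. The second order terms are retained in the quark widths, where they matter.

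For each electric charge $Q\neq0$ and chirality $\alpha=L,R$, let $F_\alpha$ be the block of the mixing matrix connecting the light mass eigenstates with the exotic gauge eigenstates. Define

$$X_\alpha=F_\alpha^\dagger F_\alpha\ \ge 0,\qquad x_\alpha^i=(X_\alpha)_{ii}\equiv(s_\alpha^i)^2 . \tag{2.1}$$

The matrix $X_\alpha$ need not be diagonal. In units of $e/s_Wc_W$ the $Z$ couplings are $t_3(1-X_L)-Qs_W^2$ and $t_3X_R-Qs_W^2$, with $t_3=\pm\frac12$ [1]. Since $t_3$ and $Q$ have the same sign, both can be written, up to an overall sign, as

$$g_\alpha-\tfrac12X_\alpha,\qquad g_L=\tfrac12-|Q|s_W^2,\qquad g_R=|Q|s_W^2 . \tag{2.2}$$

Restrict $X$ to the $n$ flavors open in $Z$ decay, and let $\lambda_i$ be its eigenvalues. The width, including flavor changing channels, is proportional to

$${\rm Tr}\,(g-\tfrac12X)^2=ng^2-g\,\phi(X),\qquad \phi(X)=\sum_i\lambda_i\Big(1-\frac{\lambda_i}{4g}\Big). \tag{2.3}$$

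The smallest value of $4g$ is $0.309$, for right-handed down quarks. At that eigenvalue the coupling has reversed its sign and the width is again standard. I exclude this second solution by requiring

$$\|X_\alpha\|\le\tfrac14 , \tag{2.4}$$

so that every term in $\phi$ is non-negative.

For vector-like fermions Eq. (2.4) is a mild condition. Write the mass matrix as $M_0+m$, where $M_0$ conserves isospin, and let $M_h$ be the smallest heavy mass. There are three more right-handed than left-handed singlets, so $M_0$ annihilates a three dimensional space $K$ of right-handed singlets. For a unit vector $k\in K$ we have $|(M_0+m)k|\le\|m\|$, and hence its heavy component is at most $\|m\|/M_h$.

This bounds the sine of the largest angle between $K$ and the light subspace, which also has dimension three (the argument is that of the $\sin\theta$ theorem [12]). The doublets are orthogonal to $K$, and therefore $\|X_R\|\le\|m\|^2/M_h^2$. Exchanging singlets and doublets gives the same bound on $X_L$. So Eq. (2.4) holds if $M_h\ge1$ TeV and $\|m\|\le500$ GeV, which for quarks is about the limit of perturbative unitarity [13].

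In the charged current, the squared couplings of a lepton $\ell_L$ to all the neutral mass eigenstates add up to its doublet content $1-x_L^\ell$. The sum over the light neutrinos alone cannot be larger. Calling this sum $1-y_\ell$, we can write

$$1-y_\ell=(1-x_L^\ell)(1-x^{\nu_\ell}),\qquad y_\ell\simeq x_L^\ell+x^{\nu_\ell}, \tag{2.5}$$

where $x^{\nu_\ell}=(s_L^{\nu_\ell})^2\ge0$ is the effective neutrino mixing of Ref. [1]. Right-handed currents and flavor changing $Z$ exchange affect the leptonic rates used below only at second order. With $\alpha$ now the fine structure constant,

$$G_\mu=\frac{\pi\alpha}{\sqrt2\,s_W^2M_W^2}\sqrt{(1-y_e)(1-y_\mu)},\qquad \rho=\frac{M_W^2}{c_W^2M_Z^2}, \tag{2.6}$$

while Eq. (2.2) gives

$$\Gamma(Z\to e_R\bar e_R)\ \propto\ \alpha M_Z\tan^2\theta_W\Big(1-\frac{x_R^e}{2s_W^2}\Big)^2 . \tag{2.7}$$

The measured $G_\mu M_W^2$ therefore bounds $\theta_W$ from above, and the measured width (2.7) bounds it from below. Neither bound involves ρ. Moreover, at fixed $\alpha$ and $M_Z$ each partial width $\Gamma_f$ decreases as $\theta_W$ grows. The lower bound on $\theta_W$ thus sets a ceiling on each width, and by Eq. (2.3) mixing can only move the width further below it.

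To make this quantitative, let $s_W^2=s_0^2(1-\zeta)$, where $s_0^2=0.2315$ is the SM value. A free ρ is equivalent to a free $\zeta$. Let $\delta$ denote a deviation from the SM, and put $\bar y=(y_e+y_\mu)/2$. Then Eq. (2.6) becomes

$$w\equiv\delta\ln M_W^2=\zeta-\bar y,\qquad \delta\rho=w-0.301\,\zeta . \tag{2.8}$$

The tests of charged current universality measure

$$v\equiv\frac{g_\mu}{g_e}-1=\frac{y_e-y_\mu}{2},\qquad v_\tau\equiv2-\frac{g_\tau}{g_\mu}-\frac{g_\tau}{g_e}=y_\tau-\bar y . \tag{2.9}$$

For the leptonic, hadronic and $b$ widths, differentiating $\sum(g_L^2+g_R^2)/s_W^2c_W^2$ and using Eq. (2.3) gives

$$\delta_f\equiv\delta\ln\Gamma_f=k_f\zeta-d_f,\qquad k_\ell=0.835,\quad k_h=1.030,\quad k_b=0.988, \tag{2.10}$$

$$\begin{aligned}
d_\ell&=2.136\,x_L^\ell+1.842\,x_R^\ell,\qquad d_b=2.289\,x_L^b+0.418\,x_R^b,\\
d_h&=0.411\,\phi(X_L^U)+0.1835\,\phi(X_R^U)+0.503\,\phi(X_L^D)+0.0918\,\phi(X_R^D).
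\end{aligned} \tag{2.11}$$

Here $U=(u,c)$ and $D=(d,s,b)$, and each coefficient equals $g_\alpha/\sum(g_L^2+g_R^2)$. The second order term in $d_b$ is included in Section 3.2.

The asymmetry parameters $A_f=(g_L^2-g_R^2)/(g_L^2+g_R^2)$ change by

$$\begin{aligned}
\delta A_e&=1.822\,(\zeta-x_L^e)+2.113\,x_R^e,\\
A_e\,\delta\ln A_b&=0.023\,(\zeta-x_L^b)+0.127\,x_R^b .
\end{aligned} \tag{2.12}$$

The parameter $A_e$ is measured at SLD, in τ polarization, and through $A_{FB}^b=\frac34A_eA_b$. I average the three with inverse variance weights, and add a small multiple of $\delta_b$ to offset the negative $x_L^b$ term:

$$\begin{aligned}
a&\equiv0.49\,\delta A_e^{\rm SLD}+0.09\,\delta A_e^{\rm pol}+0.42\,A_e\,\delta\ln A_{FB}^b-0.005\,\delta_b\\
&=1.827\,\zeta-1.822\,x_L^e+2.113\,x_R^e+0.002\,x_L^b+0.055\,x_R^b .
\end{aligned} \tag{2.13}$$

The width (2.7) equals $\Gamma_e(1-A_e)/2$. The corresponding combination of $a$ and $\delta_e$, normalized to unit coefficient of $\zeta$, is

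$$\begin{aligned}
\zeta_R&\equiv0.90\,a-0.77\,\delta_e=\zeta+\epsilon_R,\\
\epsilon_R&=3.32\,x_R^e+0.05\,x_R^b+0.005\,x_L^e+0.002\,x_L^b\ \ge0 .
\end{aligned} \tag{2.14}$$

If $\rho\ge1$, Eq. (2.8) supplies a second overestimate of $\zeta$:

$$\zeta_W\equiv3.32\,w=\zeta+\epsilon_W,\qquad \epsilon_W=3.32\,\delta\rho\ \ge0 . \tag{2.15}$$

Let $\hat\zeta=\zeta+\epsilon$ stand for either of these. Eliminating $\zeta$ from Eqs. (2.8)–(2.10) gives the sum rules

$$\begin{aligned}
\Sigma_f&\equiv k_f\hat\zeta-\delta_f=d_f+k_f\epsilon\qquad(f=e,\mu,\tau,h,b),\\
\Sigma_0&\equiv\hat\zeta-w=\bar y+\epsilon,\\
\Sigma_{\nu_e}&\equiv\Sigma_0+v=y_e+\epsilon,\\
\Sigma_{\nu_\mu}&\equiv\Sigma_0-v=y_\mu+\epsilon,\\
\Sigma_{\nu_\tau}&\equiv\Sigma_0+v_\tau=y_\tau+\epsilon .
\end{aligned} \tag{2.16}$$

Each $\Sigma$ is measured, and each is a sum of non-negative terms. All nineteen mixings appear, so all are bounded. The $Z$ couplings of the neutrinos never enter. The parameter $\Lambda$ of Refs. [1,2], which specifies the type of the new neutrinos, is therefore not needed.

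The right-handed $u$ and $d$ mixings have small coefficients in $d_h$, and low energy parity violation constrains them better. For a target with $n_q$ valence quarks of flavor $q$,

$$Q_W\propto\frac{1-x_L^e-x_R^e}{s_W^2c_W^2}\sum_{q=u,d}2n_q\big[t_3^q(1+\Delta_q)-2Q_qs_W^2\big],\qquad \Delta_q=x_R^q-x_L^q .$$

For the proton and for cesium ($n_u=188$, $n_d=211$) this gives

$$\begin{aligned}
q_p&\equiv\delta Q_W(p)=0.976\,\zeta-0.071\,(x_L^e+x_R^e)+2\Delta_u-\Delta_d,\\
q_{\rm Cs}&\equiv\delta Q_W({\rm Cs})/211=0.347\,(x_L^e+x_R^e)+0.891\,\Delta_u-\Delta_d ,
\end{aligned} \tag{2.17}$$

where a term $-0.001\,\zeta$ has been dropped from $q_{\rm Cs}$. Adding enough of $\Sigma_h$ and $\Sigma_e$ restores positivity:

$$\begin{aligned}
\Sigma_u&\equiv q_p-0.976\,\hat\zeta-0.75\,q_{\rm Cs}+3.3\,\Sigma_h+0.2\,\Sigma_e\\
&=3.3\,d_h+1.332\,\Delta_u-0.25\,\Delta_d+0.10\,x_L^e+0.04\,x_R^e+2.59\,\epsilon,\\[3pt]
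\Sigma_d&\equiv0.33\,(q_p-0.976\,\hat\zeta)-q_{\rm Cs}+1.4\,\Sigma_h+0.21\,\Sigma_e\\
&=1.4\,d_h-0.231\,\Delta_u+0.67\,\Delta_d+0.08\,x_L^e+0.02\,x_R^e+1.30\,\epsilon .
\end{aligned} \tag{2.18}$$

In $\Sigma_u$ the negative $x_L^u$ and $x_R^d$ terms are outweighed by $d_h$, since $1.356>1.332$ and $0.303>0.25$. In $\Sigma_d$ the same holds for $x_R^u$ and $x_L^d$, since $0.257>0.231$ and $0.704>0.67$.

It remains to turn a sum rule into a limit. For a Gaussian measurement $\Sigma\pm\sigma$ of a non-negative quantity I use [14]

$$\Sigma^{\max}=\Sigma+\sigma\,\Phi^{-1}\big[1-0.1\,\Phi(\Sigma/\sigma)\big], \tag{2.19}$$

where $\Phi$ is the normal distribution function. This is the 90% Bayesian limit for a flat prior. Since $\Sigma^{\max}\ge\Sigma+1.28\,\sigma$, its frequentist coverage is also at least 90%. A mixing $x$ which enters with coefficient $c$ then obeys $x<\Sigma^{\max}/c$, whatever the values of the other parameters.

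## 3. Results

### *3.1. Experimental input*

The data are listed in Table 1. Lepton universality is not assumed. The SM values at the $Z$ pole and for $M_W$ follow from the parametrizations of Ref. [20], with the inputs of Ref. [17]: $M_Z=91.1879$ GeV, $M_H=125.13$ GeV, $m_t=172.52$ GeV, $\alpha_s=0.1177$ and $\Delta\alpha_{\rm had}^{(5)}=0.02758$. The ratios $R_\ell$ are formed from the individual partial widths. The SM weak charges are from Ref. [19].

**Table 1:** Measurements and SM reference values.

| Quantity | Measurement | SM | Ref. |
|---|---|---|---|
| $\Gamma_Z$ (MeV) | 2495.5(2.3) | 2494.2 | [15,16] |
| $\sigma_h^0$ (nb) | 41.481(33) | 41.492 | [15,16] |
| $R_e$ | 20.804(50) | 20.731 | [15,16] |
| $R_\mu$ | 20.784(34) | 20.731 | [15,16] |
| $R_\tau$ | 20.764(45) | 20.778 | [15,16] |
| $R_b$ | 0.21629(66) | 0.21588 | [15] |
| $A_e^{\rm SLD}$ | 0.1516(21) | 0.14715 | [15] |
| $A_e^{\rm pol}$ | 0.1498(49) | 0.14715 | [15] |
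| $A_{FB}^b$ | 0.0996(16) | 0.10316 | [17] |
| $M_W$ (GeV) | 80.3625(77) | 80.356 | [17] |
| $g_\mu/g_e$ from $\pi$, $K$, $\tau$ | 1.0010(9), 0.9978(18), 1.0002(11) | 1 | [7,18] |
| $g_\tau/g_\mu$, $g_\tau/g_e$ | 1.0016(14), 1.0018(14) | 1 | [18] |
| $Q_W(p)$ | 0.0719(45) | 0.0709 | [19] |
| $Q_W({\rm Cs})$ | −72.41(42) | −73.26 | [19] |

The widths are obtained from

$$\delta_h=\delta\ln\Gamma_Z+\tfrac12\,\delta\ln(\sigma_h^0R_e),\qquad \delta_\ell=\delta_h-\delta\ln R_\ell,\qquad \delta_b=\delta_h+r_b, \tag{3.1}$$

with $r_b=\delta\ln R_b$. I include the following experimental correlations [15,16]:

* $-0.32$ between $\sigma_h^0$ and $\Gamma_Z$;
* $0.11,\ 0.14,\ 0.10$ between $\sigma_h^0$ and $R_e,R_\mu,R_\tau$;
* $0.07,\ 0.05,\ 0.07$ for the pairs $R_eR_\mu$, $R_eR_\tau$, $R_\mu R_\tau$;
* $-0.10$ between $R_b$ and $A_{FB}^b$.

For parametric and higher order SM uncertainties I assign 6.2 MeV to $M_W$, $0.00046$ to $A_e$, $0.00009$ to $R_b$, a common $0.025\%$ to all widths, and a further $0.035\%$ to $\Gamma_h$. Other correlations among the SM errors are neglected. The correlation between $g_\tau/g_\mu$ and $g_\tau/g_e$ is fixed by the error on their ratio.

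In units of $10^{-3}$ the result is

$$\begin{aligned}
&\delta_h=2.15\pm1.58, &&\delta_e=-1.37\pm1.47, &&\delta_\mu=-0.41\pm2.15,\\
&\delta_\tau=2.82\pm2.58, &&r_b=1.90\pm3.09, &&a=0.27\pm1.54,\\
&w=0.16\pm0.25, &&v=0.30\pm0.65, &&v_\tau=-3.40\pm2.57,\\
&q_p=1.0\pm4.5, &&q_{\rm Cs}=4.03\pm1.99 .
\end{aligned} \tag{3.2}$$

The only covariances needed are, in units of $10^{-6}$, ${\rm cov}(\delta_e,\delta_h)=-0.61$, ${\rm cov}(\delta_e,\delta_{\mu,\tau})=-0.56$ and ${\rm cov}(a,r_b)=-0.29$. It follows that

$$\zeta_R=(1.30\pm1.79)\times10^{-3},\qquad \zeta_W=(0.53\pm0.83)\times10^{-3}. \tag{3.3}$$

The sum rules are evaluated in Table 2.

**Table 2:** Sum rules and their 90% C.L. upper limits, in units of $10^{-3}$. Starred entries refer to the combinations $N_\pm$ of Eq. (3.6).

| Sum rule | Any ρ ($\hat\zeta=\zeta_R$) | $\Sigma^{\max}$ | $\rho\ge1$ ($\hat\zeta=\zeta_W$) | $\Sigma^{\max}$ |
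|---|---|---|---|---|
| $\Sigma_0$ | 1.14 ± 1.81 | 3.76 | not used | |
| $\Sigma_e$ | 2.45 ± 2.68 | 6.19 | not used | |
| $\Sigma_\mu$ | 1.49 ± 2.47 | 5.09 | 0.85 ± 2.25 | 4.27 |
| $\Sigma_\tau$ | −1.74 ± 2.86 | 3.76 | −2.38 ± 2.67 | 3.18 |
| $\Sigma_h$ | −0.81 ± 2.23 | 3.20 | −1.60 ± 1.80 | 2.15 |
| $\Sigma_b$ | −2.77 ± 3.85 | 4.87 | −3.53 ± 3.57 | 4.11 |
| $\Sigma_u$ | −5.48 ± 8.02 | 10.3 | −7.47 ± 7.33 | 8.36 |
| $\Sigma_d$ | −4.74 ± 3.93 | 4.20 | −5.73 ± 3.46 | 3.21 |
| $\Sigma_{\nu_e}$ | 1.44 ± 1.92 | 4.18 | 0.54 ± 0.70 * | 1.53 |
| $\Sigma_{\nu_\mu}$ | 0.84 ± 1.92 | 3.72 | 0.18 ± 0.70 * | 1.26 |
| $\Sigma_{\nu_\tau}$ | −2.26 ± 3.15 | 3.99 | −3.03 ± 2.64 | 2.88 |

### *3.2. Limits for an arbitrary ρ parameter*

For each mixing I use the sum rule with the smallest $\sigma/c$, a choice which does not depend on the central values. The lepton limits follow by division. For example $x_R^e<\Sigma_0^{\max}/3.32$, and

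$$(s_L^\tau)^2+(s_L^{\nu_\tau})^2<4.0\times10^{-3}. \tag{3.4}$$

For the quarks, $\Sigma_h$ gives a bound $\phi(X)\le C$ on each of the four matrices in Eq. (2.11). Let $\lambda_-<\lambda_+$ be the roots of $\lambda(1-\lambda/4g)=C$. The least favorable case is $X_R^D$, where $C=0.0349$, $\lambda_-=0.040$ and $\lambda_+=0.269$.

In all four cases $\lambda_+>\frac14$, so Eq. (2.4) forces every eigenvalue below $\lambda_-$. Then $\phi(X)\ge(1-\lambda_-/4g)\,{\rm Tr}X$, which implies ${\rm Tr}X\le\lambda_-$. Explicitly,

$$\begin{aligned}
&x_L^u+x_L^c<0.0078, &&x_L^d+x_L^s+x_L^b<0.0064,\\
&x_R^u+x_R^c<0.018, &&x_R^d+x_R^s+x_R^b<0.040 .
\end{aligned} \tag{3.5}$$

In $\Sigma_b$, $\Sigma_u$ and $\Sigma_d$ I give the second order terms the largest size allowed by Eq. (3.5). Since $(X^2)_{ii}\le\lambda_-X_{ii}$, this multiplies each width coefficient by $1-\lambda_-/4g$. The factor is $0.87$ for $X_R^D$, $0.97$ for $X_R^U$, and above $0.99$ for the left-handed matrices. The four inequalities below Eq. (2.18) survive this reduction. The coefficients of $x_R^b$ in $\Sigma_b$, of $x_R^u$ in $\Sigma_u$ and of $x_R^d$ in $\Sigma_d$ become $0.364$, $1.92$ and $0.782$.

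The limits are collected in Table 3.

### *3.3. Limits for ρ ≥ 1*

This case includes the usual assumption $\rho=1$, and it allows the more precise $\zeta_W$ to be used. The same steps give $\lambda_-=0.025$ for $X_R^D$, and the three coefficients just quoted become $0.383$, $1.93$ and $0.788$.

For the first two lepton families one can do better. Eq. (2.8) implies $\zeta=1.431\,(\delta\rho+\bar y)$. Inserting this in $a$ and $w$ gives

$$\begin{aligned}
N_\pm&\equiv0.21\,a+1.9\,w\pm0.6\,v\\
&=(0.684\pm0.3)\,y_e+(0.684\mp0.3)\,y_\mu-0.383\,x_L^e+3.27\,\delta\rho+0.44\,x_R^e+0.01\,x_R^b .
\end{aligned} \tag{3.6}$$

Since $x_L^e\le y_e$, the negative term is always compensated. Hence $N_-\ge0.984\,y_\mu$ and $N_+\ge0.984\,x^{\nu_e}+0.601\,x_L^e$, which bound $x_L^\mu$, $x^{\nu_\mu}$ and $x^{\nu_e}$.

For $x_L^e$ a more sensitive combination is obtained by adding the electron width:

$$1.67\,w-0.3\,\delta_e+0.36\,v=1.00\,x_L^e+0.36\,x^{\nu_e}+0.55\,x_R^e+0.001\,y_\mu+2.03\,\delta\rho . \tag{3.7}$$

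Its measured value is $(0.79\pm0.65)\times10^{-3}$, so $x_L^e<1.7\times10^{-3}$. The limit on $x_R^e$ is taken over from Section 3.2.

**Table 3:** Joint 90% C.L. upper limits, in units of $10^{-3}$. The earlier limits are for $\rho=1$, flavor diagonal mixing and singlet neutrinos ($\Lambda=2$). Each new entry holds separately, with all the other mixings free. Where two sources are given, the second is for $\rho\ge1$.

| | Ref. [2] | Ref. [4] | **Any ρ** | **ρ ≥ 1** | Source |
|---|---|---|---|---|---|
| $(s_L^e)^2$ | 15 | 6.5 | 2.9 | 1.7 | $\Sigma_e$; Eq. (3.7) |
| $(s_R^e)^2$ | 10 | 2.0 | 1.1 | 1.1 | $\Sigma_0$ |
| $(s_L^\mu)^2$ | 9.4 | 7.6 | 2.4 | 1.3 | $\Sigma_\mu$; $N_-$ |
| $(s_R^\mu)^2$ | 14 | 5.9 | 2.8 | 2.3 | $\Sigma_\mu$ |
| $(s_L^\tau)^2$ | 17 | 5.8 | 1.8 | 1.5 | $\Sigma_\tau$ |
| $(s_R^\tau)^2$ | 12 | 5.5 | 2.0 | 1.7 | $\Sigma_\tau$ |
| $(s_L^u)^2$ | 19 | 12 | 7.8 | 5.2 | $\Sigma_h$ |
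| $(s_R^u)^2$ | 24 | 15 | 5.4 | 4.3 | $\Sigma_u$ |
| $(s_L^d)^2$ | 19 | 13 | 6.4 | 4.3 | $\Sigma_h$ |
| $(s_R^d)^2$ | 30 | 29 | 5.4 | 4.1 | $\Sigma_d$ |
| $(s_L^s)^2$ | 38 | 8.7 | 6.4 | 4.3 | $\Sigma_h$ |
| $(s_R^s)^2$ | 670 | 60 | 40 | 25 | $\Sigma_h$ |
| $(s_L^c)^2$ | 40 | 19 | 7.8 | 5.2 | $\Sigma_h$ |
| $(s_R^c)^2$ | 97 | 170 | 18 | 12 | $\Sigma_h$ |
| $(s_L^b)^2$ | 70 | 2.5 | 2.1 | 1.8 | $\Sigma_b$ |
| $(s_R^b)^2$ | 390 | 15 | 13 | 11 | $\Sigma_b$ |
| $(s_L^{\nu_e})^2$ | 15 | 6.6 | 4.2 | 1.6 | $\Sigma_{\nu_e}$; $N_+$ |
| $(s_L^{\nu_\mu})^2$ | 15 | 6.0 | 3.7 | 1.3 | $\Sigma_{\nu_\mu}$; $N_-$ |
| $(s_L^{\nu_\tau})^2$ | 33 | 18 | 4.0 | 2.9 | $\Sigma_{\nu_\tau}$ |

### *3.4. Comparison with earlier limits and range of validity*

Every new entry of Table 3 lies below both earlier joint limits, even with ρ free. The numerical gain owes much to better data. The independence of ρ, of $\Lambda$ and of the flavor structure comes from the sum rules. The limits of Ref. [2] on $(s_R^s)^2$ and $(s_R^b)^2$ include the reversed sign solution, so for these two entries part of the gain over that reference is due to Eq. (2.4).

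Some limits from more restrictive fits are improved as well. With only charged singlets present, Ref. [5] finds $(s_L^u)^2<0.011$ and $(s_L^c)^2<0.017$ at 90% C.L., whereas Eq. (3.5) bounds their sum by $0.0078$. With only singlet neutrinos and $\rho=1$, the 95% C.L. interval of Ref. [7] extends to $(s_L^{\nu_e})^2=2.8\times10^{-3}$. Replacing $0.1$ by $0.05$ in Eq. (2.19), $N_+$ gives $1.8\times10^{-3}$ with all the other mixings free. Here the newer $W$ mass is important.

I do not claim to improve on every such limit. In particular, the bounds of Ref. [7] for $\nu_\mu$ and $\nu_\tau$, about $0.3\times10^{-3}$ and $1.8\times10^{-3}$, remain stronger within their model. They use CKM unitarity and the peak cross section, where charged fermion mixing can cancel the neutrino effects. Individual limits for charged fermions can also be stronger than the joint ones, and the off-diagonal elements of $X_\alpha$ are better bounded by flavor changing processes.

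Three features of the data deserve comment.

* The values of $A_e$ from SLD and from $A_{FB}^b$ differ by about $3\sigma$. I have kept both with their published errors. Their average with $A_e^{\rm pol}$ corresponds to $\sin^2\theta_{\rm eff}=0.23147$, in agreement with the hadron collider value $0.23149(21)$ [17]. Discarding $A_{FB}^b$ would give $\zeta_R=(4.8\pm2.1)\times10^{-3}$. This would weaken the limits for arbitrary ρ by up to a factor of about two, and leave no useful one on $(s_R^s)^2$.
* The cesium weak charge is $2\sigma$ from the SM. Moving it to the SM value would change the limits on $(s_R^u)^2$ and $(s_R^d)^2$ for arbitrary ρ to $0.0061$ and $0.0077$.
* The $M_W$ average of Ref. [17] omits the discrepant CDF result. For arbitrary ρ, $M_W$ enters only the limits for the neutrinos and for $e_R$.

Finally, consider the other oblique parameters. At fixed effective weak angle, they multiply the squared $Z$ couplings by $1+\hat S/c_W^2$ and the squared $W$ coupling by $1+\hat S+\hat U$, where $\hat S=\alpha S/4s_W^2$ and $\hat U=\alpha U/4s_W^2$ [11]. A mixing $x$ common to all left-handed fermions changes the effective $s_W^2$ to $s_W^2/(1-x)$. In terms of that angle it multiplies the same couplings by $1-x/c_W^2$ and $1-x$. Therefore $S$ and $U$ enter the sum rules for arbitrary ρ only through

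$$x_L^f\to x_L^f-\hat S,\qquad y_\ell\to y_\ell-2\hat S-\hat U . \tag{3.8}$$

For $S,U\le0$ those limits hold unchanged. For positive values one adds the corresponding term to the measured $\Sigma$ before applying Eq. (2.19), for example $2.33\,\hat S$ to $\Sigma_h$ and $2\hat S+\hat U$ to $\Sigma_0$. Taking $S=0.05$ and $U=0$ weakens the limits by at most about 20%.

Eq. (3.8) also displays the known degeneracy between a positive $S$ and a universal left-handed mixing [21]. Thus $S$ cannot be left free in any analysis of these observables, whereas ρ can.
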